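\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Lattice points in rotated and translated measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 4$ we prove that the variance of the number of points of $\Z^n$ in a randomly rotated and translated measurable set tends to infinity with the measure of the set. Nothing is assumed about its shape or diameter. This answers, in these dimensions, the mean square form of a question of L.~Moser.
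\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\Rn$ be a measurable set of finite Lebesgue measure $|A|$. When $A$ is rotated and translated at random, it covers $|A|$ points of $\Z^n$ on average. Can a large set be so well designed that the number of points covered always stays close to this average? With $\theta_n$ the Haar probability measure of $O(n)$, put
$$N_A(g,z)=\#\big(\Z^n\cap(g(A)+z)\big),\qquad V(A)=\int_{O(n)}\int_{[0,1]^n}(N_A(g,z)-|A|)^2\,dz\,d\theta_ng.$$
L.~Moser asked whether every plane region of area $x$ can be placed so as to cover at least $x+f(x)$ lattice points, where $f(x)\to\infty$ and $f$ does not depend on the region, see \cite{B}. The mean square form of his question is whether $V(A)\to\infty$ as $|A|\to\infty$.

In Theorem \ref{main} we prove that this holds for all measurable sets when $n\geq4$. Hence for every $C$ each set of sufficiently large measure has a position in which $|N_A-|A||>C$. We deduce this from Theorem \ref{sph}, which concerns the spherical averages of $|\widehat{1_A}|^2$ and is valid for $n\geq3$. The proof gives neither the sign of the deviation nor a rate of growth. In particular it does not answer Moser's original one-sided question in the plane.

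Kendall \cite{Ke} expressed the variance in terms of the Fourier transform. Beck \cite{B} answered Moser's question for convex regions, with $f(x)=x^{1/9}$ for large $x$. For general sets even the possibility $V(A)=0$ is a well-known problem: with $|A|=1$ it is the measurable version of Steinhaus's tiling problem. Without measurability, Steinhaus sets exist in the plane by a theorem of Jackson and Mauldin \cite{JM}. Kolountzakis and Wolff \cite{KW} proved that $V(A)>0$ when $n\geq3$ and $|A|>0$. For $n\geq4$ Kovrizhkin \cite{Ko} estimated the $L^2$ norm of a function by its periodizations and its $L^1$ norm. Such an estimate bounds $V(A)$ from below by a positive constant when $|A|\geq1$, see Lemma \ref{gap}. I know of no earlier lower bound for $\Z^n$ which tends to infinity and holds for all measurable sets.

The difficulty is that $V(A)$ only sees the Fourier transform on the spheres of radius $\sqrt l$, $l=1,2,\dots$. A function with values in $[0,1]$ can have arbitrarily large $L^2$ norm while its Fourier transform vanishes on all of them. A set can come close to this, for instance a large piece of a suitable periodic set. So we have to use the fact that $1_A$ is integer valued, and we have to understand the almost periodic examples.

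We do this in an ultraproduct of a hypothetical sequence of counterexamples. The use of Poisson summation in the variable $|\xi|^2$ comes from \cite{KW}. Ultraproducts have been used to extract the Fourier structure of functions by Szegedy \cite{S}, among others, and Christ \cite{Ch} applied sumset theory to functions whose Fourier transform is nearly as large as possible. Rounding the structured part of an integer valued function is reminiscent of the proof of the idempotent theorem by Green and Sanders \cite{GS}.

\section{Preliminaries}

We write $e(r)=e^{2\pi ir}$ and $\widehat f(\xi)=\int e(-\xi\cdot x)f(x)\,dx$. The surface measure of $S^{n-1}$ is $\sigma$. Translations and differences are
$$T_uf(x)=f(x+u),\qquad \Delta_uf=T_uf-f.$$
The dilate of a set $P$ by $\lambda$ is $\lambda P$, and $P^{(k)}=P+\dots+P$ is its $k$-fold sum. Constants implied by $\lesssim$ depend only on $n$.

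We need Ruzsa's inequalities and the Balog--Szemer\'edi--Gowers theorem. See \cite{TV}, Chapter 2, for finite sets and \cite{T} for locally compact groups. The following forms are obtained from the finite ones by approximating with unions of small cubes.

\begin{lm}\label{sum}
Let $P,P',P''\subset\Rn$ be compact and let $K\geq1$.
\begin{itemize}
\item[(1)] $|P-P''|\,|P'|\lesssim|P-P'|\,|P'-P''|$.
\item[(2)] If $|P|,|P'|\geq1/K$ and $|P+P'|\leq K$, then any sum of $k$ sets, each of which is $\pm P$ or $\pm P'$, has measure at most $C(n,K,k)$.
\item[(3)] If $B$ is measurable, $|B|\leq K$ and $\|1_B\ast1_B\|_2\geq1/K$, then there is a compact set $R$ with $|R\cap B|\geq c(n,K)>0$ and $|R+R|\leq C(n,K)$.
\end{itemize}
\end{lm}

Fix a non-principal ultrafilter on the positive integers. Limits in the index $j$ are taken along it, and `almost all $j$' refers to it. Let $X$ be the ultrapower of $\Rn$, the vector space of sequences $x=(x_j)$, two of which are identified if they agree for almost all $j$. Measurable sets $B_j\subset\Rn$ define the \emph{internal} set
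$$B=(B_j)=\{x:x_j\in B_j\text{ for almost all }j\}.$$
The formula $m(B)=\lim|B_j|$ extends to the Loeb measure $m$ on $X$, see \cite{L} and \cite{Cu}. It behaves like Lebesgue measure under translations and dilations, and every set of finite measure differs from an internal set by a null set.

Let $\B=L^1(m)\cap L^\infty(m)$. A function is \emph{tame} if it is bounded and vanishes outside a set of finite measure. A uniformly bounded sequence of measurable functions $f_j$ on $\Rn$ has the limit $f(x)=\lim f_j(x_j)$. We use the following standard facts.
\begin{itemize}
\item[(a)] $\|f\|_p\leq\lim\|f_j\|_p$ for $1\leq p<\infty$. If the $f_j$ vanish outside sets of bounded measure, then $\int f\,dm=\lim\int f_j$.
\item[(b)] If $(f_j)$ is bounded in $L^2\cap L^\infty$ and $(h_j)$ in $L^1\cap L^\infty$, then $\langle f,h\rangle=\lim\langle f_j,h_j\rangle$. This follows from (a) by discarding the sets where $|h_j|$ is small.
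\item[(c)] Every $f\in\B$ is almost everywhere the limit of a sequence which is bounded in $L^1\cap L^\infty$ and satisfies $\lim\|f_j\|_1=\|f\|_1$. If $f$ is tame, the $f_j$ can be taken to vanish outside sets of bounded measure. If $f$ is integer valued, they can also be taken integer valued.
\item[(d)] If $\lim a_j(u_j)<C$ for all $u$ in an internal set $(P_j)$, then for almost all $j$ we have $a_j<C$ on $P_j$. Otherwise we could choose a bad $u_j$ for almost every $j$.
\end{itemize}

For $v\in X$ and $\kappa\in\Q$ define the unimodular functions
$$e_v(x)=\lim e(v_j\cdot x_j),\qquad\chi_\kappa(x)=\lim e(\kappa|x_j|^2/2).$$
They satisfy
\begin{equation}\label{chirp}
T_u\chi_\kappa=\chi_\kappa(u)\,e_{\kappa u}\,\chi_\kappa.
\end{equation}
If $f$ is the limit of a sequence bounded in $L^1\cap L^\infty$, let $\F f$ be the limit of the $\widehat{f_j}$. By (a) and (b), $\|\F f\|_2\leq\|f\|_2$. So $\F$ is well defined and extends to a contraction of $L^2(m)$. We have
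\begin{equation}\label{four}
\int(\F f)h\,dm=\int f\,\F h\,dm,\qquad T_u\F f=\F(e_{-u}f),
\end{equation}
and $\F f(u)=\int e_{-u}f\,dm$ when $f$ is tame.

\section{Variance and spherical averages}

The main result of the paper is the following.

\begin{thm}\label{main}
Let $n\geq4$. For every $C<\infty$ there is $x_0=x_0(n,C)$ such that $V(A)>C$ for every measurable set $A\subset\Rn$ with $x_0\leq|A|<\infty$.
\end{thm}

Let $\tau$ be the measure on $\Rn$ defined by
$$\int\psi\,d\tau=\sum_{l=1,3,5,\dots}l^{n/2-1}\int_{S^{n-1}}\psi(\sqrt l\,v)\,d\sigma v,$$
and set $Q(f,h)=\int\widehat f\,\overline{\widehat h}\,d\tau$ and $Q(f)=Q(f,f)$.

\begin{thm}\label{sph}
Let $n\geq3$. If $A_j\subset\Rn$ are measurable sets of finite measure and $|A_j|\to\infty$, then $Q(1_{A_j})\to\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{sph}]
The $k$th Fourier coefficient of $z\mapsto N_A(g,z)$ has modulus $|\widehat{1_A}(g^{-1}(k))|$. Let $r_n(l)$ be the number of $k\in\Z^n$ with $|k|^2=l$. Parseval's formula gives
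\begin{equation}\label{kendall}
V(A)=\frac1{\sigma(S^{n-1})}\sum_{l\geq1}r_n(l)\int_{S^{n-1}}|\widehat{1_A}(\sqrt l\,v)|^2\,d\sigma v.
\end{equation}
Let $l$ be odd. By Jacobi's four square formula, $r_4(l)\geq8l$. For $n>4$ let the last $n-4$ coordinates of $k$ run through the even integers whose squares have sum at most $l/2$. This gives $r_n(l)\gtrsim l^{n/2-1}$. Thus $V(A)\gtrsim Q(1_A)$.
\end{proof}

From now on $n\geq3$. For integers $t\neq0$ let $U_t$ be the unitary operator with Fourier multiplier $e(t|\xi|^2/2)$. For $f\in L^1\cap L^2$,
\begin{equation}\label{kernel}
U_tf(x)=\gamma_t\int e(-|x-y|^2/2t)f(y)\,dy,\qquad|\gamma_t|=|t|^{-n/2}.
\end{equation}
The next lemma is a form of the estimates in \cite{KW} and \cite{Ko}.

\begin{lm}\label{poisson}
For $f,h\in L^1(\Rn)\cap L^2(\Rn)$,
\begin{equation}\label{Q}
Q(f,h)=\langle f,h\rangle+\sum_{t\neq0}(-1)^t\langle U_tf,h\rangle.
\end{equation}
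Consequently
\begin{equation}\label{Qbound}
\big|Q(f)-\|f\|_2^2\big|\leq6\|f\|_1^2.
\end{equation}
\end{lm}

\begin{proof}
By \eqref{kernel}, $|\langle U_tf,h\rangle|\leq|t|^{-n/2}\|f\|_1\|h\|_1$. Since $\sum_{t\neq0}|t|^{-3/2}<6$, \eqref{Q} implies \eqref{Qbound}.

For Schwartz functions $f$ and $h$ let
$$\varphi(r)=r^{n/2-1}\int(\widehat f\,\overline{\widehat h})(\sqrt r\,v)\,d\sigma v\quad\text{for }r>0,$$
and $\varphi(r)=0$ for $r\leq0$. This function is continuous and rapidly decreasing. In polar coordinates $\int\varphi(r)e(tr/2)\,dr=2\langle U_tf,h\rangle$ for real $t$, with $U_0$ the identity, and this is $O(|t|^{-n/2})$. Poisson summation over the odd integers gives \eqref{Q}.

In general, approximate $f$ and $h$ in $L^1\cap L^2$ by Schwartz functions. Their Fourier transforms converge uniformly, and by \eqref{Qbound} also in $L^2(\tau)$. So \eqref{Q} passes to the limit.
\end{proof}

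The following two lemmas concern integer valued functions.

\begin{lm}\label{gap}
If $f\in L^1(\Rn)\cap L^2(\Rn)$ is integer valued, then
$$\min\{\|f\|_1,1\}\leq100\,Q(f).$$
\end{lm}

\begin{proof}
We have $\|f\|_2^2\geq\|f\|_1$. So if $\|f\|_1\leq1/12$, then $Q(f)\geq\|f\|_1/2$ by \eqref{Qbound}. Suppose that $\|f\|_1>1/12$. The function $u\mapsto\|\Delta_uf\|_1$ is continuous, vanishes at $0$ and tends to $2\|f\|_1$ at infinity. Choose $u$ for which it equals $1/12$. Then $4Q(f)\geq Q(\Delta_uf)\geq1/24$.
\end{proof}

\begin{lm}\label{iso}
Let $f\in L^1(\Rn)$ be integer valued and let $P$ be compact with $|P|>0$. If $\|\Delta_uf\|_1\leq2$ for all $u\in P$, then $\|f\|_1\lesssim1+|P|^{-1/(n-1)}$.
\end{lm}

\begin{proof}
Let $M=\|f\|_1>0$ and $B=\{f\neq0\}$, so that $|B|\leq M$. For a positive integer $k$ and $u\in kP$,
$$2k\geq\|\Delta_uf\|_1\geq M-\int|f(x)|1_B(x+u)\,dx.$$
Averaging over $u\in kP$ gives $2k\geq M-M^2/(k^n|P|)$. With $k=\lceil(2M/|P|)^{1/n}\rceil$ we obtain $M\leq4+4(2M/|P|)^{1/n}$, and the lemma follows.
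\end{proof}

We now transfer $Q$ to $X$. In accordance with \eqref{kernel}, define contractions of $L^2(m)$ by
\begin{equation}\label{Ut}
U_tf(x)=\gamma_t\,\chi_{-1/t}(x)\,\F(\chi_{-1/t}f)(-x/t),\qquad t\in\Z\setminus\{0\}.
\end{equation}
Let $f$ and $h$ be limits of sequences bounded in $L^1\cap L^\infty$. By (b), $\langle U_tf,h\rangle=\lim\langle U_tf_j,h_j\rangle$. In particular $U_t^*=U_{-t}$. The series \eqref{Q} converges uniformly in $j$. Hence $Q(f,h):=\lim Q(f_j,h_j)$ depends only on $f,h\in\B$ and is again given by \eqref{Q}. By (c), \eqref{Qbound} and Lemma \ref{gap} hold for $f\in\B$.

Let $\HH$ be the Hilbert space ultrapower of $L^2(\tau)$. Its elements are the bounded sequences in $L^2(\tau)$, modulo those whose norms have limit zero. The map $J:\B\to\HH$, $Jf=(\widehat{f_j})$, is well defined and linear, and $\langle Jf,Jh\rangle=Q(f,h)$. For $u\in X$, multiplication by $e(u_j\cdot\xi)$ is a unitary operator on $\HH$, which we also denote by $T_u$. Then $JT_u=T_uJ$.

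\section{Almost periodic functions}

The purpose of this section is to locate the ranges of the operators $U_t$ in $L^2(m)$.

We say that an internal set $P=(P_j)$ has \emph{small doubling} if the $P_j$ are compact, $m(P)>0$ and $m(P+P)<\infty$. Two such sets are equivalent if $m(P+P')<\infty$. By Lemma \ref{sum}(1) and (2) this is an equivalence relation. Its classes will be denoted by $\C$.

Each class is closed under translations, sums, differences, finite unions and passing to subsets $(P_j')$ of positive measure with $P_j'$ compact. It is also closed under non-zero rational dilations, because $kP\subset P^{(k)}$. Members of different classes meet in a null set. Moreover,
\begin{equation}\label{meet}
(P-P)\cap(P'-P')\in\C\quad\text{for }P,P'\in\C.
\end{equation}
Indeed, the function $x\mapsto|P_j\cap(P_j'+x)|$ has integral $|P_j||P_j'|$ and is supported in $P_j-P_j'$. So some $R=P\cap(P'+x)$ has positive measure, and the set in \eqref{meet} contains $R-R$.

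Let $L^2_\C$ be the closure of the space of those $f\in L^2(m)$ which vanish outside some member of $\C$. These spaces are mutually orthogonal and translation invariant. The orthogonal projection $f^\C$ of $f$ on $L^2_\C$ is the restriction of $f$ to a countable union of members of $\C$: choose members $P$ for which $\int_P|f|^2\,dm$ tends to its supremum. Thus
$$f=f^0+\sum_\C f^\C,$$
where the terms have disjoint supports and $f^0$ vanishes almost everywhere on every set of small doubling.

Let $AP_\C$ be the set of $f\in L^2(m)$ such that for every $\e>0$ there is $P\in\C$ with $\|\Delta_uf\|_2\leq\e$ for all $u\in P$. By \eqref{meet} this is a closed subspace. It is invariant under translations, under non-zero rational dilations, and under $f\mapsto\Phi\circ f$ for Lipschitz functions $\Phi$ with $\Phi(0)=0$. It follows that the tame members of $AP_\C$ form a dense algebra, closed under conjugation, which contains with each $f$ the indicator function of $\{f\neq0\}$. For tame $f$, smallness of $\|\Delta_uf\|_2$ implies smallness of $\|\Delta_uf\|_1$.

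\begin{lm}\label{support}
$AP_\C\subset L^2_\C$.
\end{lm}

\begin{proof}
If $f\in AP_\C$, then also $f-f^\C\in AP_\C$. Suppose that this function is not zero. For small $\delta>0$,
$$h=\min\{1,(|f-f^\C|-\delta)_+\}$$
is a non-zero tame member of $AP_\C$. Let $B=(B_j)$ agree with $\{h\neq0\}$ up to a null set. There is $P\in\C$ such that
$$m(B\cap(B-u))\geq\langle T_uh,h\rangle\geq\|h\|_2^2/2\quad\text{for }u\in P.$$
By (d) and Fubini's theorem, for almost all $j$,
$$\int_{B_j}|B_j\cap(x+P_j)|\,dx=\int_{P_j}|B_j\cap(B_j-u)|\,du\geq\|h\|_2^2|P_j|/4.$$
So $B$ meets a translate of $P$ in positive measure. This is impossible, since $h$ vanishes almost everywhere on every member of $\C$.
\end{proof}

In the next proof, frequencies are obtained from the slow growth of iterated sumsets, much as in Green and Ruzsa \cite{GR}.

\begin{lm}\label{dual}
For every $f\in L^2(m)$ we have $\F f^0=0$. To every class $\C$ there corresponds a class $\C^*$ with the following properties.
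\begin{itemize}
\item[(1)] For $f\in L^2_\C$ and $\e>0$ there is $R\in\C^*$ such that $\|(e_u-1)f\|_2\leq\e$ for $u\in R$.
\item[(2)] $\F(L^2_\C)\subset AP_{\C^*}$.
\item[(3)] $\C^{**}=\C$.
\end{itemize}
\end{lm}

\begin{proof}
For the first statement we may assume that $|f^0|\leq1_B$, where $B$ is an internal set of finite measure which meets every set of small doubling in a null set. Represent $f^0$ by $f_j$ with $|f_j|\leq1_{B_j}$. Then
$$\|\widehat{f_j}\|_4^4=\|f_j\ast f_j\|_2^2\leq\|1_{B_j}\ast1_{B_j}\|_2^2,$$
which has limit zero by Lemma \ref{sum}(3). Hence $\F f^0=0$ by (a).

Every member of $\C$ lies in some $P\in\C$ with $0\in P_j=-P_j$. For such $P$ and $0<\e\leq1$ let
$$\psi_j(\xi)=\frac1{|P_j|}\int_{P_j}|e(\xi\cdot y)-1|^2\,dy,\qquad\Lambda_j=\{\psi_j\leq\e\},\qquad\Lambda(P,\e)=(\Lambda_j).$$
On $\Lambda_j$ we have $\widehat{1_{P_j}}\geq|P_j|/2$. So $\Lambda_j$ is compact and $|\Lambda_j|\leq4/|P_j|$. Since $\sqrt{\psi_j}$ is subadditive, $\Lambda(P,\e)+\Lambda(P,\e)\subset\Lambda(P,4\e)$ when $\e\leq1/4$.

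We claim that $m(\Lambda(P,\e))>0$. Take a maximal set $Y\subset P_j^{(3)}$ for which the sets $y+P_j$, $y\in Y$, are disjoint. Then $\#Y\leq|P_j^{(4)}|/|P_j|$ and $P_j^{(3)}\subset Y+P_j^{(2)}$. By induction $P_j^{(k+2)}\subset Y^{(k)}+P_j^{(2)}$, so $m(P^{(k)})$ grows at most polynomially in $k$. We can therefore fix $k$ with
$$m(P^{(k+1)})<(1+\e/4)\,m(P^{(k)}).$$
Let $K=P_j^{(k)}$. For almost all $j$ we have $\|\Delta_y1_K\|_2^2\leq\e|K|/2$ for all $y\in P_j$. Averaging over $y$ and using Plancherel's formula, we get $\int|\widehat{1_K}|^2\psi_j\leq\e|K|/2$. Hence
$$|K|^2|\Lambda_j|\geq\int_{\Lambda_j}|\widehat{1_K}|^2\geq|K|/2,$$
which proves the claim.

Thus $\Lambda(P,\e)$ has small doubling for $\e\leq1/4$. If $P\subset P'$, then $\Lambda(P',\e')\subset\Lambda(P,\e)$ for all small $\e'$. So all these sets belong to one class, and this is $\C^*$.

If $|f|\leq1_P$ and $u\in\Lambda(P,\e)$, then $\|(e_u-1)f\|_2^2\leq\e\,m(P)$. This gives (1) by approximation, and (2) follows from (1) and \eqref{four}. Finally let $h$ be the indicator function of $\Lambda(P,1/4)$. Then
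$$\int_P\F h\,dm=\int h\,\F1_P\,dm>0.$$
By (2) and Lemma \ref{support}, $\F h\in L^2_{\C^{**}}$. Hence $\C^{**}=\C$.
\end{proof}

\begin{lm}\label{dich}
Let $v\in X$ and $\kappa\in\Q\setminus\{0\}$.
\begin{itemize}
\item[(1)] $e_vAP_\C\subset AP_\C$.
\item[(2)] If $\C^*=\C$, then $\chi_\kappa AP_\C\subset AP_\C$.
\item[(3)] If $\C^*\neq\C$, then $\chi_\kappa AP_\C$ is orthogonal to $AP_\C$.
\end{itemize}
\end{lm}

\begin{proof}
Let $f\in AP_\C$ and $\e>0$. Put $\lambda=e_v$ in case (1) and $\lambda=\chi_\kappa$ in case (2). In both cases there is $P\in\C$ such that
$$\|T_u(\lambda f)-\lambda(u)\lambda f\|_2\leq\e\quad\text{for }u\in P.$$
In case (1) the left side equals $\|\Delta_uf\|_2$. In case (2) it is at most $\|\Delta_uf\|_2+\|(e_{\kappa u}-1)f\|_2$ by \eqref{chirp}, and we use Lemma \ref{dual}(1) and \eqref{meet}.

Cover the unit circle by finitely many closed arcs of length $\e$. This gives a subset $P'\in\C$ of $P$ on which $\lambda$ varies by at most $\e$. Then $\|\Delta_u(\lambda f)\|_2\leq2\e+\e\|f\|_2$ for $u\in P'-P'$. This proves (1) and (2).

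For (3) it is enough to show that $\int\chi_\kappa\varphi\,dm=0$ for tame $\varphi\in AP_\C$, since these functions form a dense algebra. By translation invariance and \eqref{chirp},
$$\Big|\int\chi_\kappa\varphi\,dm\Big|=\Big|\int e_{\kappa u}\chi_\kappa T_u\varphi\,dm\Big|\leq|\F(\chi_\kappa\varphi)(-\kappa u)|+\|\Delta_u\varphi\|_1.$$
If the left side were positive, $\F(\chi_\kappa\varphi)$ would be non-zero throughout some member of $\C$. But it belongs to $L^2_{\C^*}$.
\end{proof}

Let $S_\C$ be the closed span of the spaces $\chi_\kappa AP_\C$, $\kappa\in\Q$, and let $S=\bigoplus_\C S_\C$. Each space $\chi_\kappa AP_\C$ is translation invariant by \eqref{chirp} and Lemma \ref{dich}(1).

Let $\D_\C$ be the algebra of finite sums of functions $\chi_\kappa f$ with $f\in AP_\C$ tame. It is dense in $S_\C\cap\B$ for the norm $\|\cdot\|_1+\|\cdot\|_2$. Indeed, any member of $S_\C$ lives on an increasing union of sets $B$ of finite measure with $1_B\in AP_\C$, and on such a set an approximation in $L^2$ is also one in $L^1$.

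The space $S$ is the closure of an algebra of tame functions which is closed under conjugation. It therefore consists of all the functions in $L^2(m)$ which are measurable with respect to a certain $\sigma$-ring, and the orthogonal projection $E$ on $S$ is a conditional expectation. In particular $E$ is positive, does not increase $L^1$ or $L^\infty$ norms, and satisfies $E(hf)=hEf$ for bounded $h\in S$. It commutes with translations.

By \eqref{Ut} and Lemma \ref{dual},
\begin{equation}\label{range}
U_tf^0=0,\qquad U_t(L^2_\C)\subset\chi_{-1/t}AP_{\C^*}.
\end{equation}
So every $U_t$ has its range in $S$. Since $U_t^*=U_{-t}$, every $U_t$ vanishes on the orthogonal complement of $S$. Now \eqref{Q} gives
\begin{equation}\label{noise}
Q(f)=Q(Ef)+\|f-Ef\|_2^2\quad\text{for }f\in\B.
\end{equation}

\section{Integer valued cocycles}

Let $\Gamma$ be a subgroup of $X$. A \emph{cocycle} is a map $c:\Gamma\to L^2(m)$ such that $c(s+s')=c(s)+T_sc(s')$. We recall a standard fact.

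\begin{lm}\label{fixed}
If a cocycle $c$ is bounded in $L^2(m)$, then $c(s)=\Delta_s\nu$ for all $s\in\Gamma$, where $-\nu$ belongs to the closed convex hull of $c(\Gamma)$.
\end{lm}

\begin{proof}
The isometries $w\mapsto T_sw+c(s)$ map $c(\Gamma)$ onto itself. So they fix the centre $-\nu$ of the smallest closed ball containing it. In a Hilbert space this centre lies in the closed convex hull.
\end{proof}

\begin{pr}\label{cocycle}
Let $c$ be a cocycle such that each $c(s)$ takes only the values $0,1,-1$. Suppose that there is $F\in\HH$ with $Jc(s)=\Delta_sF$ for all $s\in\Gamma$. Then $\sup_{s\in\Gamma}\|c(s)\|_1<\infty$.
\end{pr}

\begin{proof}
\emph{Step 1. Reduction to an integer valued cocycle in $S$.} Put $a(s)=Ec(s)$ and $d(s)=c(s)-a(s)$. These are real cocycles, $|a(s)|\leq1$ and $|d(s)|\leq2$. By \eqref{noise}, $\|d(s)\|_2^2\leq4\|F\|^2$.

We also need a bound in $L^1$. For a set $B$ of finite measure we have $0\leq E1_B\leq1$ and $\int E1_B\,dm\leq m(B)$, whence
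$$\|1_B-E1_B\|_1\leq2\int_B(1-E1_B)\,dm=2\|1_B-E1_B\|_2^2.$$
Write $c(s)=1_B-1_{B'}$ with $B$ and $B'$ disjoint. Since
$$\langle1_B-E1_B,1_{B'}-E1_{B'}\rangle=-\langle E1_B,E1_{B'}\rangle\leq0,$$
we get $\|d(s)\|_1\leq2\|d(s)\|_2^2\leq8\|F\|^2$. Bounds in $L^1$ and $L^\infty$ pass to the closed convex hull. So by Lemma \ref{fixed}, $d(s)=\Delta_s\nu$ with a real $\nu\in\B$.

The function $a(s)+\Delta_s\nu$ is integer valued, that is, $T_se(\nu)=e(-a(s))e(\nu)$. Let $w=e(\nu)-1\in\B$ and $h=e(-a(s))-1\in S\cap\B$. The last identity reads $T_sw=h+w+hw$. Applying $E$ and putting $\zeta=1+Ew$, we obtain
\begin{equation}\label{zeta}
T_s\zeta=e(-a(s))\,\zeta\quad\text{for }s\in\Gamma.
\end{equation}

The set $Z=\{\zeta=0\}$ has finite measure, $1_Z\in S$, and $T_s1_Z=1_Z$ for $s\in\Gamma$. Let $\rho_1=(\arg\zeta)/2\pi\in(-1/2,1/2]$ outside $Z$ and $\rho_1=0$ on $Z$. Then $|\rho_1|\leq|Ew|$, so $\rho_1\in S\cap\B$. By \eqref{zeta}, $a(s)+\Delta_s\rho_1$ is integer valued outside $Z$. The map $s\mapsto-a(s)1_Z$ is a bounded cocycle. By Lemma \ref{fixed} it equals $\Delta_s\rho_2$ for some $\rho_2\in S\cap\B$ vanishing outside $Z$.

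Put $\rho=\rho_1+\rho_2-\nu\in\B$ and
$$b(s)=a(s)+\Delta_s(\rho_1+\rho_2)=c(s)+\Delta_s\rho.$$
Then $b(s)\in S\cap\B$ vanishes on $Z$, it is integer valued, and $|b(s)|\leq2$. Also $Jb(s)=\Delta_sG$ with $G=F+J\rho$. Since $\|c(s)\|_1\leq\|b(s)\|_1+2\|\rho\|_1$, it suffices to bound $\|b(s)\|_1$.

\emph{Step 2. Reduction to one pair of classes.} For $\p=\{\C,\C^*\}$ let $S_\p=S_\C+S_{\C^*}$ and $\D_\p=\D_\C+\D_{\C^*}$, and let $\HH_\p$ be the closure of $J(S_\p\cap\B)$. By \eqref{Qbound}, $J(\D_\p)$ is dense in $\HH_\p$. The spaces $S_\p$ are mutually orthogonal, and by \eqref{range} they are invariant under every $U_t$. So by \eqref{Q} the spaces $\HH_\p$ are mutually orthogonal. They are also translation invariant.

Let $b_\p(s)$ be the projection of $b(s)$ on $S_\p$, and let $G_\p$ be that of $G$ on $\HH_\p$. The functions $b_\p(s)$ are restrictions of $b(s)$ to disjoint sets. Hence they are integer valued, and their sum converges to $b(s)$ in $L^1$ and in $L^2$. It follows that
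\begin{equation}\label{piece}
Jb_\p(s)=\Delta_sG_\p,\qquad\|b(s)\|_1=\sum_\p\|b_\p(s)\|_1,\qquad\sum_\p\|G_\p\|^2\leq\|G\|^2.
\end{equation}
For all but finitely many $\p$ we have $400\|G_\p\|^2<1$. For these, Lemma \ref{gap} gives $\|b_\p(s)\|_1\leq400\|G_\p\|^2$, so their total contribution is at most $400\|G\|^2$.

It remains to prove that $\sup_s\|b_\p(s)\|_1<\infty$ for each fixed $\p$. Put $\eta=1/100$ and choose $\varphi\in\D_\p$ with
$$\|G_\p-J\varphi\|\leq\eta.$$

\emph{Step 3. The case $\C^*=\C$.} By Lemma \ref{dich}(2), $\varphi$ is a tame member of $AP_\C$. By \eqref{Qbound} there is $P\in\C$ with $Q(\Delta_u\varphi)\leq\eta^2$ for $u\in P$. Then $\|\Delta_uG_\p\|\leq3\eta$, and so
$$Q(\Delta_ub_\p(s))=\|\Delta_s\Delta_uG_\p\|^2\leq36\eta^2\quad\text{for }u\in P,\ s\in\Gamma.$$
Lemma \ref{gap} gives $\|\Delta_ub_\p(s)\|_1\leq1$.

Represent $b_\p(s)$ by integer valued functions $f_j$ as in (c). By (a) and (d), for almost all $j$ we have $\|\Delta_uf_j\|_1\leq2$ for all $u\in P_j$. Lemma \ref{iso} now yields
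$$\|b_\p(s)\|_1\lesssim1+m(P)^{-1/(n-1)},$$
and $P$ does not depend on $s$.

\emph{Step 4. The case $\C^*\neq\C$.} Here we replace the translations by another group of symmetries. By Lemma \ref{dich}(3) we have the orthogonal decomposition
$$S_\p=\bigoplus_{\kappa\in\Q}W_\kappa,\qquad W_\kappa=\chi_\kappa AP_\C\oplus\chi_{-\kappa}AP_{\C^*}.$$
Each $W_\kappa$ is translation invariant. It is also invariant under every $U_t$. To see this, let $f\in\chi_\kappa AP_\C$. By \eqref{range}, $U_tf\in\chi_{-1/t}AP_{\C^*}$ and $U_{-t}U_tf\in\chi_{1/t}AP_\C$. Hence $\|U_tf\|_2^2=\langle f,U_{-t}U_tf\rangle$ vanishes unless $\kappa=1/t$, and in that case $U_tf\in W_\kappa$. Similarly, for $f\in\chi_{-\kappa}AP_{\C^*}$ we have $U_tf=0$ unless $\kappa=-1/t$, and then $U_tf\in W_\kappa$. Notice that every $U_t$ vanishes on $W_0$.

For $\alpha\in\R$ let $R_\alpha$ be the unitary operator on $S_\p$ which multiplies $W_\kappa$ by $e(\kappa\alpha)$. It commutes with translations, with the $U_t$ and with conjugation. It is multiplicative on $\D_\p$, because functions belonging to different classes have product zero.

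Let $\Phi:\R\to\R$ be Lipschitz with $\Phi(0)=0$. Approximating $\Phi$ by polynomials, we see that $R_\alpha(\Phi\circ f)=\Phi\circ R_\alpha f$ for real $f\in\D_\p$. By continuity,
$$\|\Phi\circ R_\alpha f\|_2=\|\Phi\circ f\|_2\quad\text{for all real }f\in S_\p.$$
Take for $\Phi(r)$ the functions $\operatorname{dist}(r,\Z)$ and $(|r|-C)_+$, and also $\min\{\sqrt{|r|},k|r|\}$ with $k\to\infty$. This shows that on real functions $R_\alpha$ preserves integer values and the norms of $L^\infty$ and $L^1$. So $R_\alpha$ maps $S_\p\cap\B$ onto itself, and by \eqref{Q} it preserves $Q$. It therefore induces a unitary operator on $\HH_\p$, again denoted by $R_\alpha$, which commutes with translations.

Only finitely many rational numbers $\kappa$ occur in $\varphi$. So $\alpha\mapsto R_\alpha J\varphi$ is continuous and has a period $q>0$. Hence there is $\delta>0$ such that $\|R_\alpha G_\p-G_\p\|\leq3\eta$ for $\alpha\in q\Z+[-\delta,\delta]$. For these $\alpha$ and all $s\in\Gamma$, \eqref{piece} gives
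$$Q(R_\alpha b_\p(s)-b_\p(s))\leq36\eta^2,$$
and so $\|R_\alpha b_\p(s)-b_\p(s)\|_1\leq1$ by Lemma \ref{gap}. Every real number is a sum of $K=\lceil q/\delta\rceil$ such numbers $\alpha$. Since $|b_\p(s)|\leq2$, we conclude that
\begin{equation}\label{flow}
\|R_\alpha b_\p(s)-b_\p(s)\|_2^2\leq4K\quad\text{for all }\alpha\in\R,\ s\in\Gamma.
\end{equation}

Let $\beta(s)$ be the projection of $b_\p(s)$ on $W_0$. It is the limit in $L^2$ of the averages of $R_\alpha b_\p(s)$ over $0\leq\alpha\leq L$ as $L\to\infty$. Thus $\beta(s)\in\B$, and $\|b_\p(s)-\beta(s)\|_2^2\leq4K$ by \eqref{flow}. As every $U_t$ vanishes on $W_0$,
$$Q(b_\p(s))=Q(b_\p(s)-\beta(s))+\|\beta(s)\|_2^2,$$
so $\|\beta(s)\|_2^2\leq4\|G_\p\|^2$. Altogether
$$\|b_\p(s)\|_1\leq\|b_\p(s)\|_2^2\leq4K+4\|G_\p\|^2,$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sph}]
Suppose the theorem is false. Passing to a subsequence, we have $|A_j|\to\infty$ while $Q(1_{A_j})$ is bounded. Then $F=(\widehat{1_{A_j}})$ belongs to $\HH$. Let
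$$\Gamma=\{s\in X:\lim\|\Delta_{s_j}1_{A_j}\|_1<\infty\}.$$
This is a subgroup of $X$. For $s\in\Gamma$ let $c(s)$ be the limit of the functions $\Delta_{s_j}1_{A_j}$. Then $c$ is a cocycle, each $c(s)$ takes only the values $0,1,-1$, and $Jc(s)=\Delta_sF$. By Proposition \ref{cocycle}, $\|c(s)\|_1$ is bounded on $\Gamma$.

On the other hand, let $M>0$ be arbitrary. As soon as $2|A_j|>M$, continuity gives $s_j\in\Rn$ with $\|\Delta_{s_j}1_{A_j}\|_1=M$. Then $s=(s_j)\in\Gamma$, and $\|c(s)\|_1=M$ by (a). This is a contradiction.
\end{proof}

\section{Further discussion and open problems}

\subsection{Functions which tile with all rotated lattices}
Let $n\geq3$. Suppose that $f\in L^1(\Rn)$, $0\leq f\leq1$, and that $\sum_{k\in\Z^n}f(x+g(k))$ is constant for almost all $(g,x)$. Such functions exist with arbitrarily large integral, since it is enough that $\widehat f$ vanishes outside the unit ball. By \cite{KW} none of them, except zero, is an indicator function. Theorem \ref{sph} gives a stable version of this: $\int f$ is bounded in terms of $n$ and $D=\int f(1-f)$.

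Indeed, $\widehat f$ vanishes on all spheres of radius $|k|$, $k\in\Z^n\setminus\{0\}$. For $n\geq4$ this gives $Q(f)=0$. With $A=\{f>1/2\}$ we have $\|f-1_A\|_2^2\leq\|f-1_A\|_1\leq2D$, so \eqref{Qbound} yields $Q(1_A)\leq2D+24D^2$. Hence $|A|$, and with it $\int f$, is bounded. For $n=3$ one uses the progression $l\equiv1\pmod 8$, all of whose members are sums of three squares, together with the next remark.

\subsection{Other lattices}
The odd integers in the definition of $\tau$ can be replaced by any progression $a,a+q,a+2q,\dots$ with $0<a\leq q$. After a dilation $q=2$, and the only change is that $(-1)^t$ in \eqref{Q} becomes $e(-ta/2)$. So Theorem \ref{main} holds for every lattice in $\Rn$, $n\geq3$, whose dual has at least $c\,l^{n/2-1}$ vectors of length $\sqrt l$ for each $l$ in such a progression, with $c>0$ fixed.

\subsection{Dimensions two and three}
Theorem \ref{sph} holds in $\R^3$, but $r_3(l)$ is too irregular for our deduction of Theorem \ref{main}. In the plane there are two further obstacles: the sums of two squares have density zero, and the series $\sum|t|^{-n/2}$ diverges. I do not know whether Theorem \ref{main} holds in these two dimensions.

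\subsection{One-sided estimates and rates}
Moser's one-sided statement would follow if the mean of $|N_A-|A||$ tended to infinity, because the positive and negative parts of $N_A-|A|$ have the same mean. Theorem \ref{main} leaves open the possibility that the variance comes from rare large deficits. Our proof relies on orthogonality in \eqref{noise} and \eqref{piece}, and a version in $L^1$ seems to need information on the higher correlations of a randomly placed lattice.

For balls, \eqref{kendall} gives $V(A)\lesssim|A|^{(n-1)/n}$. It would be interesting to know whether $V(A)\gtrsim|A|^{c}$ holds for all measurable sets with $|A|\geq1$ and some $c=c(n)>0$.

\end{document}
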